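\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\TL}{\mathfrak{U}}
\newcommand{\dif}{\partial}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Lo}{\otimes^{\mathbf{L}}_A}
\newcommand{\HOM}{\mathrm{HOM}}
\newcommand{\RHOM}{\mathbf{R}\mathrm{HOM}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}{\mathrm{op}}

\title{Tilting ideals and the categorified Burau representation\\ at prime roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

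\begin{document}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\begin{abstract}
We give a short proof of the theorem of Qi and Sussan that the braid group acts on the $p$-DG derived category of the algebra $A_n^!$. Both sides of each braid relation are identified, by the multiplication map, with the same ideal of $A_n^!$. The proof applies to every differential $\dif_\lambda$, $\lambda\in\F_p$.
\end{abstract}

\section{Introduction}

Khovanov's hopfological algebra \cite{Kh} approaches categorification at a prime root of unity by working with $p$-complexes in characteristic $p$. Its homological foundations were laid by Qi \cite{Q}, and Khovanov and Qi \cite{KQ} applied it to small quantum groups. Qi and Sussan \cite{QS1} then brought in braids. They considered a family of $p$-differentials $\dif_\lambda$ on the Koszul dual $A_n^!$ of the Khovanov--Seidel algebra, together with functors $\T_i$, $\T_i'$ modelled on the twists of \cite{KS,ST}. Their main result \cite[Theorem 5.14]{QS1} says that, for $\lambda=0,1$, these functors are mutually inverse and satisfy the braid relations. This action is reviewed in \cite{QS2}, and for $p=2$ it is carried across Koszul duality in \cite{CQS}.

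The proof in \cite{QS1} starts from explicit finite cell resolutions of the simple modules, from which their duals and derived tensor products are calculated. It then expands $\T_i\T_i'$ into a square of bimodules and $\T_i\T_{i+1}\T_i$ into a cube. The hard step is to identify enough of the maps in these diagrams to cancel the unwanted terms.

In this note we prove the theorem without expanding either composition. The bimodule defining $\T_i$ is the cocone of a surjection, so it may be replaced by the kernel, which is the ideal $I_i=A(1-e_i)A$ of $A=A_n^!$. For $|i-j|=1$ we show that multiplication is a quasi-isomorphism
\[
I_i\Lo I_j\Lo I_i\lra A(1-e_i-e_j)A.
\]
It commutes with the differential by the Leibniz rule, and its target is symmetric in $i$ and $j$. Invertibility follows from $\RHOM_A(I_i,I_i)\cong A$. Both facts are read off from one short exact sequence. The argument uses no result of \cite{QS1} and does not distinguish between values of $\lambda$, so it also covers the differentials not treated there.

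The ideals $I_i$ are borrowed from tilting theory. Their use to realize braid relations is due to Iyama--Reiten \cite{IR} and Buan--Iyama--Reiten--Scott \cite{BIRS}, in the setting of preprojective algebras. The closest earlier work is that of Iyama and Zhang \cite[Section 3]{IZ}, which incorporates results of Tsujioka and treats $A_n^!$ itself, viewed as the Auslander algebra of $\Bbbk[x]/(x^n)$; see also \cite{G,Sa}. With the differential forgotten, Lemmas \ref{lemma-resolution}, \ref{lemma-end}, \ref{lemma-product} and Proposition \ref{prop-braid} belong to that theory, although we prove them from scratch. What we add is the passage to $p$-DG modules, which rests on Lemma \ref{lemma-twisted}, and the identification of the inverse with $\T_i'$ in Proposition \ref{prop-inverse}.

\paragraph{Outline.} Section \ref{sec-general} lists the general facts on $p$-DG modules that we need. In Section \ref{sec-algebra} we recall the algebra $A_n^!$ and resolve the ideals $I_i$. The main theorem (Theorem \ref{thm-main}) is proved in Section \ref{sec-braid}. We close that section by recovering the Temperley--Lieb action and the Burau matrices, neither of which is needed for the proof.

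\section{Generalities on \texorpdfstring{$p$}{p}-DG modules}\label{sec-general}

\paragraph{Basic facts.} Let $\Bbbk$ be a field of characteristic $p>0$, and write $\otimes=\otimes_\Bbbk$. Let $A$ be a $p$-DG algebra, that is, a graded algebra with a degree-two derivation $\dif$ such that $\dif^p=0$. We write $\D(A)$, $\D(A^\op)$ and $\D(A^e)$ for the derived categories of $p$-DG left modules, right modules and bimodules, and $\D^c(A)\subset\D(A)$ for the subcategory of compact objects. The homological shift is $[1]$, and $\{1\}$ raises degrees by one. The category $\D(\Bbbk)$ is the stable category of graded $\Bbbk[\dif]/(\dif^p)$-modules, or $p$-complexes. In it the object $\Bbbk$ has endomorphism ring $\Bbbk$.

We take the following standard facts from \cite{Q} and \cite[Section 2]{KQ}.
\begin{enumerate}
\item[(a)] A morphism in a derived category is invertible if and only if its image in $\D(\Bbbk)$ is. Short exact sequences give distinguished triangles. The cone of an injection is canonically quasi-isomorphic to its cokernel, and the cocone of a surjection to its kernel.
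\item[(b)] A $p$-DG module $P$ is cofibrant if and only if it is projective over $A$ and $\HOM_A(P,-)$ preserves acyclicity \cite[Proposition 2.24]{KQ}. Here $\HOM_A$ is the $p$-complex of $A$-linear maps of all degrees. Cofibrant resolutions exist. One computes $\RHOM_A$ by resolving the first argument, and $\Lo$ by resolving either argument.
\item[(c)] The product $\Lo$ on $\D(A^e)$ is associative with unit $A$, and it corresponds to composition of derived tensor functors on $\D(A)$.
\item[(d)] The category $\D^c(A)$ is the thick subcategory generated by the modules $A\{l\}$. Hence, for compact $X$, the natural map $\RHOM_A(X,A)\Lo M\to\RHOM_A(X,M)$ is invertible.
\end{enumerate}
A short exact sequence of $p$-DG modules which are all projective over $A$ stays exact under $\HOM_A(-,M)$. So if two of its terms are cofibrant and compact, then so is the third. We call this the \emph{two-out-of-three property}.

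\paragraph{Short resolutions.} A \emph{short resolution} of a $p$-DG module $X$ is an exact sequence of $p$-DG modules $0\to Q_1\to Q_0\to X\to0$ with $Q_0$ and $Q_1$ cofibrant. The symbol $\Tor$ always refers to the underlying $A$-modules.

\begin{lemma}\label{lemma-underived}
Let $X$ have a short resolution, and let $M$ be a left $p$-DG module.
\begin{enumerate}
\item[(i)] If $X$ is a right module and $\Tor_1^A(X,M)=0$, then the natural map $X\Lo M\to X\otimes_AM$ is a quasi-isomorphism.
\item[(ii)] If $X$ is a left module and $\HOM_A(Q_0,M)\to\HOM_A(Q_1,M)$ is onto, then the natural map $\HOM_A(X,M)\to\RHOM_A(X,M)$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
The cone of $Q_1\to Q_0$ is a cofibrant resolution of $X$. Thus in (i), $X\Lo M$ is the cone of the injection $Q_1\otimes_AM\to Q_0\otimes_AM$, whose cokernel is $X\otimes_AM$. In (ii), $\RHOM_A(X,M)$ is the cocone of the given surjection, whose kernel is $\HOM_A(X,M)$. Now apply (a).
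\end{proof}

\begin{rmk}
It would not be enough for $Q_0$ and $Q_1$ to be projective over $A$. For $A=\Bbbk[x]$ with $\dif x=x^2$, the ideal $xA$ is free and acyclic, but $xA\otimes_A\Bbbk$ is one-dimensional. This is why Lemma \ref{lemma-twisted} below is needed.
\end{rmk}

\section{The algebra \texorpdfstring{$A_n^!$}{An} and its ideals}\label{sec-algebra}

\paragraph{Paths and differentials.} Fix $n\geq2$. Consider the quiver with vertices $1,\dots,n$ and one arrow in each direction between consecutive vertices. A path is written as the list $(j_0|j_1|\cdots|j_r)$ of the vertices it visits, its degree is its length $r$, and paths are concatenated from left to right. From now on $A=A_n^!$ is the quotient of the path algebra by the relations
\begin{equation}\label{eqn-relations}
(j|j-1|j)=(j|j+1|j),\qquad 1\leq j\leq n-1.
\end{equation}
Any symbol involving the vertex $0$ stands for zero, so the first relation reads $(1|2|1)=0$. We put $e_j=(j)$.

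The element $c=\sum_j(j|j-1|j)$ is central, since $c\,(j|k)=(j|k|j|k)=(j|k)\,c$ for every arrow $(j|k)$. Fix any $\lambda\in\F_p$. The differential $\dif=\dif_\lambda$ is the derivation given by
\[
\dif e_j=0,\qquad \dif(j|j+1)=\lambda c\,(j|j+1),\qquad \dif(j+1|j)=(1-\lambda)c\,(j+1|j).
\]
Thus $\dif c=c^2$, and every path $w$ satisfies $\dif w=bcw$ for some $b\in\F_p$. Reversal of paths is an anti-automorphism $\tau$ of $A$ with $\tau\dif_\lambda=\dif_{1-\lambda}\tau$.

\begin{lemma}\label{lemma-injective}
For $j<n$, right multiplication by $(j|j+1)$ is an injection $Ae_j\to Ae_{j+1}$.
\end{lemma}

\begin{proof}
Call a path a \emph{valley} if it descends from a vertex $s$ to a vertex $m$ and then ascends to a vertex $t$, where $1\leq m\leq\min(s,t)$. Appending $(j|j+1)$ sends distinct valleys ending at $j$ to distinct valleys, so it suffices to show that the valleys form a basis of $A$.

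They span, since \eqref{eqn-relations} lets us lower peaks until none is left. The ideal of relations is spanned by differences of two paths with equal endpoints and length, and by paths containing $(1|2|1)$. A path of the latter kind from $s$ to $t$ has length at least $s+t$. Hence summing the coefficients of all paths from $s$ to $t$ of length $s+t-2m$ is a well-defined functional on $A$. These functionals are dual to the valleys.
\end{proof}

\paragraph{Twisted projectives.} For $a\in\F_p$, let $P_j^a$ be the left module $Ae_j$ with differential $\dif+ac$. This imitates the twisted polynomial modules of \cite{KQ}. If $w$ is a path with $\dif w=bcw$, then
\[
(\dif+ac)^pw=(a+b)(a+b+1)\cdots(a+b+p-1)\,c^pw=0,
\]
so $P_j^a$ is a $p$-DG module. If $w$ runs from $j$ to $k$, the Leibniz rule shows that right multiplication by $w$ is a map of $p$-DG modules
\begin{equation}\label{eqn-twist}
P_j^{a+b}\{\deg w\}\lra P_k^a.
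\end{equation}

\begin{lemma}\label{lemma-twisted}
Every $P_j^a$ is cofibrant and compact.
\end{lemma}

\begin{proof}
This holds for $a=0$, as $P_j^0$ is a $p$-DG summand of $A$. For general $a$ we use induction on $j$, starting from $P_0^a=0$. Right multiplication by $(j-1|j)$ gives, by Lemma \ref{lemma-injective} and \eqref{eqn-twist}, an exact sequence
\[
0\lra P_{j-1}^{a+\lambda}\{1\}\lra P_j^a\lra\Delta_j\lra0.
\]
Since $ce_j=(j|j-1)(j-1|j)$, the element $c$ kills the cokernel $\Delta_j$. The differential of $\Delta_j$ is therefore independent of $a$. As in Schanuel's lemma, the fibre product $Z$ of $P_j^a$ and $P_j^0$ over $\Delta_j$ lies in two exact sequences of $p$-DG modules,
\[
0\to P_{j-1}^{a+\lambda}\{1\}\to Z\to P_j^0\to0,\qquad
0\to P_{j-1}^{\lambda}\{1\}\to Z\to P_j^a\to0.
\]
All their terms are projective over $A$. Apply the two-out-of-three property to the first sequence, and then to the second.
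\end{proof}

The $\Delta_j$ are the standard modules of the quasi-hereditary algebra $A$. That structure is studied in the $p$-DG setting in \cite[Section 4.3]{QS3}.

\paragraph{The ideals.} For $1\leq i\leq n-1$, let
\[
I_i=A(1-e_i)A,\qquad S_i=A/I_i.
\]
The ideal $I_i$ is spanned by all paths other than $e_i$, and it is stable under $\dif$ and $\tau$. Let $L_j$ and ${}_jL$ be the one-dimensional left and right modules at the vertex $j$, placed in degree zero. Then $S_i\cong L_i\otimes{}_iL$. As a left and as a right $p$-DG module, respectively,
\begin{equation}\label{eqn-split}
I_i=A(1-e_i)\oplus I_ie_i,\qquad I_i=(1-e_i)A\oplus e_iI_i.
\end{equation}

\begin{lemma}\label{lemma-resolution}
The left module $I_ie_i$ has a short resolution
\begin{equation}\label{eqn-left}
0\lra P_i^1\{2\}\stackrel{\phi}{\lra}P_{i-1}^{\lambda}\{1\}\oplus P_{i+1}^{1-\lambda}\{1\}\stackrel{\psi}{\lra}I_ie_i\lra0,
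\end{equation}
where $\phi(z)=\bigl(z(i|i-1),\,-z(i|i+1)\bigr)$ and $\psi(x,y)=x(i-1|i)+y(i+1|i)$. The right module $e_iI_i$ has a short resolution with underlying sequence
\begin{equation}\label{eqn-right}
0\lra e_iA\{2\}\stackrel{\alpha}{\lra}e_{i-1}A\{1\}\oplus e_{i+1}A\{1\}\stackrel{\beta}{\lra}e_iI_i\lra0,
\end{equation}
where $\alpha(z)=\bigl((i-1|i)z,\,(i+1|i)z\bigr)$ and $\beta(x,y)=(i|i-1)x-(i|i+1)y$. In particular, $I_i$ has a short resolution on either side, and $L_i$ is compact.
\end{lemma}

\begin{proof}
The maps $\phi$ and $\psi$ commute with the differentials by \eqref{eqn-twist}, and $\phi$ is injective by Lemma \ref{lemma-injective}. A nontrivial path ending at $i$ has last arrow $(i-1|i)$ or $(i+1|i)$, so $\psi$ is onto. A relation applied before the last arrow already holds in $Ae_{i-1}\oplus Ae_{i+1}$. A relation involving the last arrow is a left multiple of \eqref{eqn-relations} with $j=i$. Hence $\ker\psi=\operatorname{im}\phi$. The first two terms are cofibrant and compact by Lemma \ref{lemma-twisted}.

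To get \eqref{eqn-right}, apply $\tau$ to \eqref{eqn-left} for the parameter $1-\lambda$, and change the sign of the second middle summand. The last assertion follows from \eqref{eqn-split} and $L_i=Ae_i/I_ie_i$.
\end{proof}

The sequence of $A$-modules underlying \eqref{eqn-left} is classical \cite[Proposition 3.1]{IZ}, and it is also the starting point of \cite{QS1}. There the middle term is given a triangular differential, for $\lambda=0,1$. Lemma \ref{lemma-twisted} lets us use a diagonal one for all $\lambda$.

\section{The braid group action at a prime root of unity}\label{sec-braid}

\paragraph{The functors.} Choose a cofibrant resolution $\mathbf{p}L_i$ of $L_i$. For a $p$-DG bimodule $M$, evaluation is a map of $p$-DG bimodules
\[
\ev_M\colon\mathbf{p}L_i\otimes\HOM_A(\mathbf{p}L_i,M)\lra M.
\]
It is the counit of the adjunction between $\mathbf{p}L_i\otimes-$ and $\HOM_A(\mathbf{p}L_i,-)$. Both functors preserve quasi-isomorphisms, so they remain adjoint as functors between $\D(A^\op)$ and $\D(A^e)$.

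\begin{defn}[{\cite[Definition 5.11]{QS1}}]
For $1\leq i\leq n-1$, the functor $\T_i$ is derived tensor product with the cocone of the quotient map $A\to S_i\cong L_i\otimes{}_iL$. The functor $\T_i'$ is derived tensor product with the cone $C_i$ of $\ev_A$.
\end{defn}

By (a), we have $\T_i\cong I_i\Lo-$.

\paragraph{Invertibility.} In the next two proofs we fix $i$ and abbreviate $I=I_i$.

\begin{lemma}\label{lemma-end}
Right multiplication gives an isomorphism $A\cong\RHOM_A(I_i,I_i)$ in $\D(\Bbbk)$, where $\RHOM_A$ is taken over left modules.
\end{lemma}

\begin{proof}
Use the first decomposition in \eqref{eqn-split}. The cofibrant summand $A(1-e_i)$ contributes $(1-e_i)I=(1-e_i)A$. For the summand $Ie_i$, apply $\HOM_A(-,I)$ to $\phi$. Since $e_{i\pm1}I=e_{i\pm1}A$, the result is exactly the map $\beta$ of \eqref{eqn-right}, up to a grading shift. This map is onto, so $\RHOM_A(Ie_i,I)\cong\HOM_A(Ie_i,I)$ by Lemma \ref{lemma-underived}(ii). Its kernel $\HOM_A(Ie_i,I)$ is identified with $e_iA$ by $\alpha$. By the formula for $\psi$, the homomorphism corresponding to $\alpha(z)$ is right multiplication by $z$.
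\end{proof}

\begin{prop}\label{prop-inverse}
There are isomorphisms $C_i\Lo I_i\cong A\cong I_i\Lo C_i$ in $\D(A^e)$.
\end{prop}

\begin{proof}
Since $L_i$ is compact, (d) shows that $C_i\Lo I$ is the cone of $\ev_I$. On the other hand, $A$ is the cone of the morphism $\delta$ in the triangle of bimodules
\begin{equation}\label{eqn-triangle}
S_i[-1]\stackrel{\delta}{\lra}I\stackrel{\iota}{\lra}A\lra S_i.
\end{equation}
As $S_i[-1]\cong\mathbf{p}L_i\otimes{}_iL[-1]$, adjunction gives $\delta=\ev_I\circ(1\otimes\theta)$ for a morphism
\[
\theta\colon{}_iL[-1]\lra\HOM_A(\mathbf{p}L_i,I)
\]
in $\D(A^\op)$. The two cones are isomorphic if $\theta$ is invertible, and this may be tested in $\D(\Bbbk)$.

Forget the right action in \eqref{eqn-triangle} and apply $\RHOM_A(-,I)$. By Lemma \ref{lemma-end}, the map $\iota^*$ becomes the inclusion of $p$-complexes
\[
I\lra A=I\oplus\Bbbk e_i.
\]
Its cocone $\RHOM_A(L_i,I)$ is thus $\Bbbk[-1]$. So in $\D(\Bbbk)$ the morphism $\theta$ is an endomorphism of $\Bbbk[-1]$, that is, a scalar. If this scalar were zero, then $\delta$ would vanish in $\D(A)$. Then $\iota$ would have a left inverse, and $\iota^*$ would have a right inverse. This is impossible, because $\iota^*$ misses the nonzero summand $\Bbbk e_i$. Hence $\theta$ is invertible and $C_i\Lo I\cong A$.

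This holds for every parameter, in particular for $1-\lambda$. The anti-automorphism $\tau$ preserves $I$ and reverses the order of tensor products, so it yields a bimodule $C'$ over $(A,\dif_\lambda)$ with $I\Lo C'\cong A$. Finally, $C_i\cong C_i\Lo I\Lo C'\cong C'$.
\end{proof}

\paragraph{Braid relations.} By \eqref{eqn-split} and \eqref{eqn-right}, every left module $M$ satisfies
\begin{equation}\label{eqn-tor}
\Tor_1^A(I_i,M)\cong\bigl\{\,m\in e_iM\{2\}\ \big|\ (i-1|i)m=(i+1|i)m=0\,\bigr\}.
\end{equation}

\begin{lemma}\label{lemma-product}
Let $J$ be a $\dif$-stable graded two-sided ideal with $\Tor_1^A(I_i,A/J)=0$. Then multiplication is an isomorphism $I_i\Lo J\to I_iJ$ in $\D(A^e)$.
\end{lemma}

\begin{proof}
The space \eqref{eqn-tor} is zero for $M=A$, and therefore for its submodule $J$. By Lemma \ref{lemma-underived}(i) and (a), the bimodule morphism $I_i\Lo J\to I_i\otimes_AJ$ is invertible. The hypothesis says that $I_i\otimes_AJ\to I_i\otimes_AA=I_i$ is injective, and the image of this map is $I_iJ$.
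\end{proof}

\begin{prop}\label{prop-braid}
Let $i,j\in\{1,\dots,n-1\}$ be distinct, and put $N=A(1-e_i-e_j)A$. Multiplication gives isomorphisms in $\D(A^e)$
\[
I_i\Lo I_j\cong N\quad\text{if }|i-j|>1,\qquad\qquad
I_i\Lo I_j\Lo I_i\cong N\quad\text{if }|i-j|=1.
\]
\end{prop}

\begin{proof}
Since $e_i(A/I_j)=0$, formula \eqref{eqn-tor} and Lemma \ref{lemma-product} give $I_i\Lo I_j\cong I_iI_j$. Likewise $I_j\Lo I_i\cong I_jI_i$.

Suppose that $|i-j|=1$, and put $J=I_jI_i$. From $e_iI_j=e_iA$ we get $e_iJ=e_iI_i$, so $e_i(A/J)$ is spanned by the class of $e_i$. The arrow $(j|i)$ does not kill this class, because $e_jJe_i=(e_jI_j)(I_ie_i)$ lies in degrees at least two. Thus \eqref{eqn-tor} vanishes for $M=A/J$, and Lemma \ref{lemma-product} gives $I_i\Lo I_j\Lo I_i\cong I_iI_jI_i$.

It remains to multiply the ideals. We have $N^2=N$, $I_i=N+Ae_jA$ and $I_j=N+Ae_iA$, so
\[
I_iI_j=N+Ae_jAe_iA,\qquad I_iI_jI_i=N+Ae_jAe_iAe_jA.
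\]
A path lies in $N$ as soon as it visits a vertex other than $i$ and $j$. If $|i-j|>1$, every path from $j$ to $i$ does so, whence $I_iI_j=N$. If $|i-j|=1$, a path from $j$ through $i$ back to $j$ either visits a third vertex or begins with $(j|i|j)$. As $j\leq n-1$, relation \eqref{eqn-relations} equates $(j|i|j)$ with zero or with the loop through the other neighbour of $j$. Hence $I_iI_jI_i=N$.
\end{proof}

We arrive at the main theorem. The cases $\lambda=0,1$ are \cite[Theorem 5.14]{QS1}.

\begin{thm}\label{thm-main}
Let $n\geq2$ and $\lambda\in\F_p$. The functors $\T_i$, $\T_i'$ $(1\leq i\leq n-1)$ on $\D(A_n^!,\dif_\lambda)$ preserve $\D^c(A_n^!,\dif_\lambda)$. On both categories there are isomorphisms of functors
\begin{enumerate}
\item $\T_i\T_i'\cong\Id\cong\T_i'\T_i$,
\item $\T_i\T_j\cong\T_j\T_i$ for $|i-j|>1$,
\item $\T_i\T_j\T_i\cong\T_j\T_i\T_j$ for $|i-j|=1$,
\end{enumerate}
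all induced by isomorphisms in the derived category of $p$-DG bimodules.
\end{thm}

\begin{proof}
By (c), the first relation follows from Proposition \ref{prop-inverse}. The other two follow from Proposition \ref{prop-braid}, since $N$ is symmetric in $i$ and $j$. Being equivalences of $\D(A)$, the functors preserve compact objects.
\end{proof}

\paragraph{The Temperley--Lieb action and the Burau matrices.} The companion result \cite[Theorem 5.10]{QS1} also follows quickly, again for all $\lambda$. Tensoring \eqref{eqn-right} with $L_j$ shows that $e_iI_i\Lo L_j$ is $\Bbbk[1]\{2\}$, $\Bbbk\{1\}$ or $0$, according as $|i-j|$ is $0$, $1$ or larger. The multiplication map from this object to $e_iL_j$ is zero, and its cone is ${}_iL\Lo L_j$. Therefore, for $i\leq n-1$ and $j\leq n$,
\begin{equation}\label{eqn-simples}
{}_iL\Lo L_j\cong
\begin{cases}
\Bbbk\oplus\Bbbk[2]\{2\}&\text{if }j=i,\\
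\Bbbk[1]\{1\}&\text{if }|i-j|=1,\\
0&\text{if }|i-j|>1.
\end{cases}
\end{equation}

\begin{prop}
The functors $\TL_i=S_i[-1]\{-1\}\Lo-$ are self-biadjoint and satisfy
\[
\TL_i^2\cong\TL_i[-1]\{-1\}\oplus\TL_i[1]\{1\},\qquad
\TL_i\TL_j\cong0\ \ (|i-j|>1),\qquad
\TL_i\TL_j\TL_i\cong\TL_i\ \ (|i-j|=1).
\]
\end{prop}

\begin{proof}
For the relations, substitute \eqref{eqn-simples} into $S_i\Lo S_j\cong L_i\otimes({}_iL\Lo L_j)\otimes{}_jL$.

Put $L_i^\vee=\RHOM_A(L_i,A)$. By tensor-hom adjunction and (d), the right adjoint of $\TL_i$ is given by the bimodule $L_i\otimes L_i^\vee[1]\{1\}$. So it suffices to show that $L_i^\vee\cong{}_iL[-2]\{-2\}$ in $\D(A^\op)$. By Lemma \ref{lemma-underived}(i), ${}_iL\Lo I_i$ is the cone of the multiplication map $e_iI_i\otimes_AI_i\to e_iI_i$. This map is onto, and by \eqref{eqn-tor} its kernel is $\Tor_1^A(I_i,S_i)\cong{}_iL\{2\}$. Combining this with the isomorphism $\theta$, we get
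\[
{}_iL[-2]\{-2\}\Lo I_i\cong{}_iL[-1]\cong L_i^\vee\Lo I_i.
\]
Now cancel the invertible bimodule $I_i$.
\end{proof}

Finally, all the $L_j$ are compact, including $L_n=\Delta_n$. Their classes in the Grothendieck group of $\D^c(A)$ are linearly independent over $K_0(\D^c(\Bbbk))=\mathbb{Z}[q]/(1+q^2+\cdots+q^{2p-2})$, as one sees by applying the functors $M\mapsto e_kM$. By \eqref{eqn-triangle} and \eqref{eqn-simples},
\[
[\T_iL_j]=[L_j]-[{}_iL\Lo L_j]\,[L_i]=
\begin{cases}
-q^2[L_i]&\text{if }j=i,\\
q[L_i]+[L_j]&\text{if }|i-j|=1,\\
{[L_j]}&\text{if }|i-j|>1.
\end{cases}
\]
These are the matrices of the Burau representation in the normalization of \cite[Section 2]{QS1}.

\end{document}
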